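# Binary Deletion Channel Capacity Has No Closed Form

Claude

*Autonomous unpublished manuscript*

**Abstract.** An exact expression for the capacity $C(d)$ of the binary deletion channel has been sought since 1967. We prove that no finite expression exists, in two precise senses. First, every formula built from arithmetic, exponentials, logarithms, and optimization over finitely many real variables differs from $C(d)$ at all sufficiently small $d$. This covers single-letter and finite-letter information formulas. Second, capacity agrees near zero with no nonoscillating solution of an algebraic differential equation. Both statements follow from an exact growth law: the coefficients $a_k$ of the small-deletion expansion satisfy $\limsup |a_k|^{1/k}(\ln k)/k=1/(e\ln2)$. The proof moves the entropy of the deletion mask to the output and shows that one long run determines this growth. It uses no numerical computation.

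## 1 Introduction

The binary deletion channel drops each input bit independently with probability $d$ and delivers the remaining bits in order. The erasure channel, which also reports where the losses occurred, has capacity $1-d$ bits. Once those positions are hidden, no comparable formula is known.

Dobrushin (1967) expressed the capacity $C(d)$ as a limit of optimizations over longer and longer input blocks. The surveys of Mitzenmacher (2009) and Cheraghchi and Ribeiro (2021) both open with the problem of replacing this limit by an exact expression. We show that the limit cannot be replaced by a finite one.

### 1.1 Nonexistence of a formula

Let $\psi(d)$ be a candidate formula. It may contain arbitrary real constants, entropies of finitely many finite random variables, and any finite nesting of maxima and minima. We prove that there are $N$ and $\delta>0$ such that

$$|C(d)-\psi(d)|\ge d^N\qquad(0<d<\delta).$$

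A second statement covers special functions defined by differential equations, such as hypergeometric functions, Bessel functions, polylogarithms and exponential integrals. Theorem 2.1 gives both statements precisely.

### 1.2 Prior work and the contribution of this paper

The strongest uniform numerical result is that of Papailiopoulos (2026), who determines $C(d)$ to within $0.0095$ bits for every $d$. Soysal (2026) and Aghajan and Duman (2026) give further recent bounds at high deletion probability. Near zero, Kalai, Mitzenmacher and Sudan (2010) found the leading term, and Kanoria and Montanari (2013) computed the expansion through order $d^2$. None of these results decides whether a formula exists.

Formulas have been ruled out for specially constructed families of finite-state channels. Elkouss and Pérez-García (2018) proved that their capacity is uncomputable, and Agarwal (2018) deduced that it has no finite-letter form. Deletion capacity is computable, so that argument does not apply here.

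Several of our tools are borrowed.

- The mask-entropy identity is a case of one in Han, Ordentlich and Shayevitz (2016). Its decomposition into nonnegative increments follows Papailiopoulos (2026, Section 8).
- Inverting a channel matrix to find the optimal output goes back to Muroga (1953). Cheraghchi (2019) applied such an inversion to a single run.
- The Mayer expansion and the comparison of two posterior samples are standard in statistical mechanics.
- Van den Dries, Macintyre and Marker (1997) used a divergent series to show that the Gamma function has no finite formula. Lemma 10.1 refines, in one case, the growth theorems of Maillet (1903) and Malgrange (1989).

Our contribution is the exact growth law for capacity, the estimate on interacting runs that proves it, and the resulting nonexistence theorem.

### 1.3 From the methods to the theorem

| Purpose | Where to read |
|---|---|
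| Read the statements and the outline | Sections 2 and 3 |
| Construct the series and identify it with capacity | Sections 4–6 |
| Determine the growth of its coefficients | Sections 7–9 |
| Exclude formulas and see what remains open | Sections 10 and 11 |

# Part I. Foundations and the nonexistence theorem

## 2 Channel model and finite formulas

### 2.1 Sources and capacity

Logarithms are natural and rates are in nats. Put $p=1-d$ and $t=d/p$, and let $h(d)$ be the binary entropy. The input $X_1^n$ has deletion mask $D_1^n$ and output $Y_n$. A stationary source $X$ has a stationary sequence $Z$ of surviving bits, with entropy rate $\bar H(Z)$.

We use three known facts (Dobrushin, 1967; Papailiopoulos, 2026, Sections 4 and 8). Capacity is the supremum of the information rates of stationary sources. For each such source, $H(Y_n)/n\to p\bar H(Z)$. Finally,

$$I(X_1^n;Y_n)=H(Y_n)-nh(d)+H(D_1^n\mid X_1^n,Y_n).\tag{2.1}$$

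The letters $K$ and $c$ denote positive constants that may change from line to line. We write $[t^k]$ for the coefficient of $t^k$, and set

$$\mu(k)=\frac{k}{\ln(k+8)},\qquad M_k=\mu(k)^k,\qquad M_0=1.$$

The ratio $\mu(k)/\sqrt k$ is increasing, so $M_jM_k\le M_{j+k}$.

### 2.2 The formulas being excluded

A function on $(0,\delta)$ is a *finite formula* if it is definable in $\mathbb R_{\rm an,exp}$. This means that its graph has a finite description using real constants, $+$, $\times$, $<$, $\exp$, analytic functions restricted to compact boxes, logical connectives, and quantifiers over real variables. Logarithms, implicitly defined roots, and suprema over finite-dimensional definable sets are all allowed.

A smooth function $\psi$ on $(0,\delta)$ is a *moderate differential formula* if two conditions hold. It satisfies $P(d,\psi,\psi',\dots,\psi^{(m)})=0$ for a nonzero real polynomial $P$, and each of its derivatives is bounded by a power of $1/d$ near zero. By the mean value theorem, the second condition is automatic if $\psi$ is bounded and each derivative is monotone near zero.

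**Theorem 2.1 (Capacity has no closed form).**

1. For every finite formula $\psi$ there are $N$ and $\delta>0$ such that $|C(d)-\psi(d)|\ge d^N$ for all $0<d<\delta$.
2. For every moderate differential formula $\psi$ there is $N$ such that $C(d)-\psi(d)$ is not $O(d^N)$ as $d\to0$.

In particular, $C$ is of neither kind on any interval $(0,\delta)$.

**Theorem 2.2 (Exact growth law).** There is a real formal series $F(t)=\sum_{k\ge1}a_kt^k$ such that, for every $m$,

$$\frac{C(d)+h(d)}{1-d}=\ln2+\sum_{k\le m}a_kt^k+O(t^{m+1})\qquad(d\to0).\tag{2.2}$$

Its coefficients satisfy

$$\limsup_{k\to\infty}\Big(\frac{|a_k|}{M_k}\Big)^{1/k}=c_*:=\frac1{e\ln2}.\tag{2.3}$$

The series $F$ satisfies no algebraic differential equation.

## 3 Proof roadmap

The last term of (2.1) depends on the input. Deleting again with a negative probability rewrites it as a function $G_t$ of the output. Maximizing output entropy plus $G_t$ is then a one-dimensional free-energy problem, and $F$ is its formal solution. Part II proves this and obtains (2.2).

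Part III computes the coefficient of $t^k$. A run of length $\ell$ has probability about $2^{-\ell}$ and contributes about $(\ell/\ln k)^k$. The product is largest at $\ell=k/\ln2$, which gives $c_*$. The difficulty is that absolute-value bounds for words with several interacting runs are equally large. Proposition 7.1 finds the cancellation that removes those words.

Part IV uses both sides of (2.3). The series diverges, which excludes finite formulas. Its growth lies strictly between $k!$ and every smaller power of $k!$, in a way that differential equations cannot produce.

# Part II. Capacity as a formal free energy

## 4 Moving the mask entropy to the output

### 4.1 Two masks with the same output

Write $x\setminus B$ for the word $x$ with the positions in $B$ removed. A *mask* for $(x,z)$ is a set $B$ with $x\setminus B=z$, and $N(x,z)$ counts these sets. Given the input and output, the true mask is uniform among them. Two masks *meet at cut $i$* if they have equally many elements in $[1,i]$. Subwords are always contiguous.

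A word $w$ is *$j$-flexible* if there are increasing sequences $(u_i)$ and $(v_i)$, each of at least $|w|-j$ positions, with $u_i<v_i$ and $w_{u_i}=w_{v_i}$. A run is $1$-flexible. Inserting $s$ symbols into a $j$-flexible word gives a $(j+s)$-flexible word.

**Lemma 4.1 (Flexible words are rare).** Subwords of a $j$-flexible word are $j$-flexible. For $j\le\ell$, a uniform word of length $\ell$ is $j$-flexible with probability at most $\binom\ell j^22^{j-\ell}\le50^j(0.72)^\ell$.

*Proof.* For a subword ending at $b$, keep the pairs that lie inside it. The number of pairs with $u_i\le b<v_i$ is at most the number of positions after $b$ that are not among the $u_i$. Hence at most $j$ positions of the subword fail to be a retained $u_i$.

For the probability, fix two sequences of length $\ell-j$. Each equality determines a new bit from an earlier one. Finally use $\binom\ell j\le5^j(1.2)^\ell$. ∎

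**Lemma 4.2 (Exchanging two masks).** Let $B,B'$ be independent uniform masks for $(x,z)$.

(a) For $i\le i'$, consider the pair $(B\cap[1,i],\,B\cap(i',|x|])$. The total variation distance between its law and the product of its marginals is at most the probability that $B,B'$ meet at no cut in $[i,i']$.

(b) If $R\ge2$ and $B,B'$ meet at no cut in $[1,R-1]$, then $x_1^R$ is $j$-flexible, where $j=\max\{|B\cap[1,R]|,|B'\cap[1,R]|\}$.

*Proof.* For (a), exchange the parts of the masks after their first meeting in $[i,i']$. This measure-preserving involution replaces the right part of $B$ by that of $B'$.

For (b), one mask, say $B'$, has strictly more deletions at every cut in $[1,R-1]$. Each survivor of $B'$ in $[1,R]$ therefore lies strictly after the corresponding survivor of $B$. ∎

A set $E$ of positions in $y$ is *critical* if it contains an entire run and meets an adjacent run. It then contains a pair $\{i,i'\}$, where $i'$ is the position nearest to $i$ in a run adjacent to that of $i$. There are at most $2|y|$ such pairs.

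**Lemma 4.3 (Ambiguity between runs needs a critical set).** Let $E$ be noncritical and $A\subseteq E$. Every mask for $(y\setminus A,y\setminus E)$ deletes as many symbols from each run of $y$ as $B=E\setminus A$ does.

*Proof.* First let $A=\varnothing$. Suppose the leftmost embedding is in step with $B$ at the start of a run. It is again in step at the end, unless that run meets $B$ and the next run lies in $B$. The exception would make $B$ critical. The rightmost embedding behaves in the same way, and all embeddings lie between these two.

In general, a run of $y\setminus A$ formed by merging avoids $E$, since each of its constituents borders a run contained in $A$. Thus $B$ meets only unmerged runs and is noncritical in $y\setminus A$. The first case applies. ∎

We will also use the elementary inequality

$$P\ln(P/Q)\le(P-Q)\big(1+\ln(P/Q)\big)\qquad(P\ge Q>0).\tag{4.1}$$

### 4.2 An output potential

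For a fixed input $x$, put $\mathcal H(x)=H(D\mid Y)$. For $|x|\ge2$, put $\Delta(x)=I(D_1;D_{|x|}\mid Y)$. Revealing the first or last decision removes that symbol from the problem, so

$$\Delta(x_1^n)=\mathcal H(x_1^n)-\mathcal H(x_2^n)-\mathcal H(x_1^{n-1})+\mathcal H(x_2^{n-1}).$$

Hence $\mathcal H(x)=\sum_I\Delta(x_I)$, where $I$ ranges over intervals of length at least two. By (2.1), a stationary source has information rate

$$p\bar H(Z)-h(d)+\sum_{\ell\ge2}\mathbb E\Delta(X_1^\ell).\tag{4.2}$$

Let $\iota(x,z)\in[0,\ln2]$ be the mutual information between the first and last decisions of a uniform mask for $(x,z)$. Then $\tilde\Delta_t(x):=p^{-|x|}\Delta(x)=\sum_Bt^{|B|}\iota(x,x\setminus B)$. The decomposition of $\mathcal H$ becomes the polynomial identity

$$\sum_Bt^{|B|}\ln N(x,x\setminus B)=\sum_I(1+t)^{|x|-|I|}\tilde\Delta_t(x_I).\tag{4.3}$$

For complex $t$, define

$$\varphi_t(w)=\sum_{A\subseteq[2,|w|-1]}(-t)^{|A|}\tilde\Delta_t(w\setminus A),\qquad G_t(y)=\sum_I\varphi_t(y_I).$$

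**Lemma 4.4 (Properties of the potential).** Let $|y|=n$.

(a) $G_t(y)=\sum_{A\cap B=\varnothing}(-t)^{|A|}t^{|B|}\ln N\big(y\setminus A,\,y\setminus(A\cup B)\big)$.

(b) $|\varphi_t(w)|\le(1+2|t|)^{|w|}-1$, and $[t^j]\varphi_t(w)=0$ unless $w$ is $j$-flexible.

(c) $\sum_I\sum_j|[t^j]\varphi_t(y_I)|\,r^j\le nr\,e^{2nr}\ln n$ for $r\ge0$.

*Proof.* For (a), apply (4.3) to each word $y\setminus A$ and group terms by the interval of $y$ that they span. Each position outside this interval contributes the factor $-t+(1+t)=1$.

The bound in (b) follows from $\iota\le1$ and $\iota(x,x)=0$. If $\iota(x,x\setminus B)\ne0$, Lemma 4.2 shows that $x$ is $|B|$-flexible. Reinserting $A$ gives the second claim.

For (c), all coefficients in (4.3) are nonnegative. The left side of (c) is therefore at most $\sum_{A,B}r^{|A|+|B|}\ln N$. Now use $\ln N\le|B|\ln n$. ∎

## 5 The formal free energy

### 5.1 Connected weights

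Call a family $\mathcal F$ of intervals *connected* if every two neighboring positions lie in a common member. For a uniform word $U$ of length $\ell\ge2$, set

$$\zeta_\ell(t)=\mathbb E\sum_{\mathcal F\ \rm connected}\ \prod_{I\in\mathcal F}\big(e^{\varphi_t(U_I)}-1\big),\qquad\zeta_1=1.$$

Define $\zeta^{(R)}_\ell$ in the same way, using only intervals of length at most $R$. Define $\omega_\ell$ in the same way for a cyclic word, with arcs in place of intervals.

For a cyclic word $y$ of length $n$, let $\hat G_t(y)$ be the sum of $\varphi_t$ over all arcs of lengths $2,\dots,n$. Put $\Xi_n(t)=\mathbb E\exp\hat G_t(U)$.

**Lemma 5.1 (Coefficient bounds).** For $k\ge1$, the coefficients of $t^k$ in $\zeta_\ell$, $\zeta_\ell^{(R)}$ and $\omega_\ell$ are at most $K^kM_k(0.95)^\ell$ in absolute value. For every cyclic word $y$ of length $\ell$,

$$|[t^k]\exp\hat G_t(y)|\le K^kM_ke^{\ell/50}.\tag{5.1}$$

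*Proof.* **Step 1: bound one word.** Replace every coefficient of $\varphi$ by its absolute value. Every arc is an interval of the doubled word. By Lemma 4.4(c), the coefficient of $t^k$ in any of these sums is at most $r^{-k}\exp(2\ell re^{4\ell r}\ln2\ell)$.

Take $r=\ln(k+8)/(16\ell)$. The exponent is $O(\sqrt{k\ell})\le Kk+\ell/100$, and $r^{-k}\le K^kM_ke^{\ell/100}$. This proves (5.1), and the same bound for one word's contribution to each connected sum.

**Step 2: count the words that contribute.** A nonzero term requires a cover by intervals $I$ that are $j_I$-flexible, with $j_I\ge1$ and $\sum j_I\le k$. Choosing longest intervals first gives a disjoint subfamily of total length at least $\ell/3$.

There are at most $(100^k1.01^\ell)^22^k$ choices of its endpoints and orders. By Lemma 4.1, each has probability at most $50^k(0.72)^{\ell/3}$. Finally, $1.01^2\,0.72^{1/3}e^{1/50}<0.95$. ∎

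### 5.2 Solving the renewal equation

Formal series with the norm $\|f\|=\sum_k|[t^k]f|\,\eta^k/M_k$ form a Banach algebra. By Lemma 5.1, we can fix $\eta>0$ so that the weights with $\ell\ge2$ have norm at most $\epsilon(0.95)^\ell$, for as small an $\epsilon$ as we wish.

Then $z\mapsto1-\sum_{\ell\ge2}\zeta_\ell z^\ell$ is a contraction of the ball $\|z-1\|\le0.01$. Let $z_0$ be its fixed point, and define

$$F=-\ln z_0.$$

Define $F^{(R)}$ likewise from $\zeta^{(R)}$. The two sets of weights agree for $\ell\le R$, so

$$\|F\|<\infty,\qquad\|F-F^{(R)}\|=O(0.96^R).\tag{5.2}$$

**Lemma 5.2 (The cyclic sum has no boundary term).** $\|\Xi_n-e^{nF}\|\le(n+1)1.01^{-n}$.

*Proof.* Expand $\exp\hat G_t=\prod_I(1+(e^{\varphi_t(U_I)}-1))$. The connected families give $\omega_n$. Every other family cuts the cycle into independent arcs. With $\mathcal K(z)=\sum_{\ell\ge1}\zeta_\ell z^\ell$, this gives

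$$\Xi_n-\omega_n=[z^n]\frac{z\mathcal K'(z)}{1-\mathcal K(z)}=-n[z^n]\ln(1-\mathcal K(z)).$$

Since $\mathcal K(z_0)=1$, we have $1-\mathcal K(z)=(z_0-z)(1+V(z))$, where

$$V(z)=\sum_{\ell\ge2}\zeta_\ell\sum_{i<\ell}z^iz_0^{\ell-1-i}.$$

For small $\epsilon$, $\sum_i\|[z^i]V\|\,1.01^i\le1/2$. The first factor contributes $z_0^{-n}=e^{nF}$. The second contributes a series of norm at most $n\,1.01^{-n}$. ∎

## 6 Identifying the series with capacity

### 6.1 Proof plan: truncate, maximize, and invert

Fix an integer $q\ge1$ and let $d\to0$. Put $R=\lceil\ln^2(1/d)\rceil$. Let $\mathcal B$ be the set of $2q$-flexible words of length $R$, and define

$$u_t(w)=\sum_{\ell=2}^R\varphi_t(w_1^\ell)\qquad(|w|=R).$$

Then $|u_t|\le\sqrt d$, and $\mathcal B$ has uniform probability $O(d^q)$. We first replace the mask term by $u_t$. We then show that the maximizing output is produced by an actual input.

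### 6.2 Replacing the mask term

**Lemma 6.1 (A local estimate for every source).** For small $d$ and every stationary source,

$$\Big|\sum_{\ell\ge2}\mathbb E\Delta(X_1^\ell)-p\,\mathbb Eu_t(Z_1^R)\Big|\le d^{q/2}+p\sqrt d\,\Pr(Z_1^R\in\mathcal B).$$

*Proof.* **Step 1: remove long increments.** For a fixed input of length $n$,

$$\sum_{R<\ell\le n}\Delta(x_1^\ell)=I(D_1;D_{R+1}^n\mid Y)\le h(d).$$

Given $Y$, let $\tau$ be the distance between the joint law of $(D_1,D_{R+1}^n)$ and the product law. Their ratio is at most $1/\pi$, where $\pi$ is the posterior probability of the value of $D_1$. Since $D_1$ is binary, $\mathbb E(1+\ln(1/\pi))^2\le3$. Inequality (4.1) and Cauchy–Schwarz bound the information by $2\sqrt{\mathbb E\tau}$.

If $x_1^R\notin\mathcal B$, two masks can fail to meet in $[1,R]$ only if one has more than $2q$ deletions there. Each mask has the law of $D$. Lemma 4.2 therefore gives $\mathbb E\tau\le2(Rd)^{2q+1}$.

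**Step 2: cancel the two deletion operations.** Sum over the input span $n$ of $\ell$ consecutive survivors, and over the deleted set $D$ inside that span. This gives

$$p\,\mathbb Eu_t(Z_1^R)=\sum_{n\ge2}\ \sum_{\substack{D,A\subseteq[2,n-1]\ \rm disjoint\\ n-|D|\le R}}d^{|D|}(-d)^{|A|}\,\mathbb E\Delta\big(X_1^n\setminus(D\cup A)\big).$$

For $n\le R$, the terms with $D\cup A\ne\varnothing$ cancel, leaving $\mathbb E\Delta(X_1^n)$. For $n>R$, the size $s=|D\cup A|$ is at least $n-R\ge1$. The terms of size $s$ have total absolute weight at most $s\binom{R+s}s(2d)^s\le(8Rd)^s$.

If $s\le q$ and $X_1^R\notin\mathcal B$, the remaining word has length at most $R$ and is not $q$-flexible. Its increment is then at most $(Rd)^{q+1}$.

**Step 3: combine the errors.** Their total is $O((Rd)^q)+O(Rd)\Pr(X_1^R\in\mathcal B)$. Finally, $\Pr(Z_1^R\in\mathcal B)\ge p^R\Pr(X_1^R\in\mathcal B)$. ∎

### 6.3 Realizing the maximizing output

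For a function $v$ on $\{0,1\}^R$ with $|v|\le2\sqrt d$, let

$$\Pi(v)=\lim_n\frac1n\ln\mathbb E\exp\sum_{i\le n}v(U_i^{i+R-1}).$$

By the variational principle, $\ln2+\Pi(v)$ is the maximum of $\bar H(Z)+\mathbb Ev(Z_1^R)$ over stationary processes $Z$. The maximizer is the Markov chain of order $R-1$ given by the Perron eigenvector of the transfer matrix.

Any two states are joined by exactly one path of length $R-1$. Entries of the eigenvector therefore have ratio $e^{O(R\sqrt d)}$, and each transition has probability $\frac12e^{O(R\sqrt d)}$. Every word of length $R$ has probability $(1+o(1))2^{-R}$ from every state. Testing the variational principle with each maximizer gives

$$|\Pi(v)-\Pi(v')|\le2\,\mathbb E|v(U)-v'(U)|.\tag{6.1}$$

**Lemma 6.2 (The maximizer is a channel output).** For small $d$, this Markov chain is the survivor process of a stationary binary source.

*Proof.* Let $T_b$ contain the transitions that emit $b$. Put $T=T_0+T_1$, with stationary vector $\pi$. Define

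$$L_b=(1+t)(I+tT)^{-1}T_b,\qquad\Pr(X_1^n=x)=\pi L_{x_1}\cdots L_{x_n}\mathbf1.$$

The matrix $L=L_0+L_1$ satisfies $\pi L=\pi$ and $L\mathbf1=\mathbf1$. These numbers are thus consistent and shift invariant.

They are also positive. In the supremum norm, $\|(1+t)(I+tT)^{-1}-I\|\le3t$. A product of $R$ matrices $L_b$ therefore differs from the corresponding product of matrices $T_b$ by $o(2^{-R})$. The latter product maps a positive vector $f$ to $(1+o(1))2^{-R}$ times one fixed entry of $f$, in every coordinate. Hence the former preserves the condition $0<\max f\le2\min f$. This proves positivity for lengths divisible by $R$, and summation proves it for all lengths.

Finally, $I-dL=(I+tT)^{-1}$. Summing over the deletions before one survivor gives $p(I-dL)^{-1}L_b=T_b$, as required. ∎

### 6.4 The expansion

*Proof of (2.2).* Insert Lemma 6.1 into (4.2). The variational principle for $u_t+\sqrt d\,\mathbf1_{\mathcal B}$ gives an upper bound on capacity. Lemma 6.2 for $u_t-\sqrt d\,\mathbf1_{\mathcal B}$ gives a lower bound. By (6.1),

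$$\frac{C(d)+h(d)}p=\ln2+\Pi(u_t)+O(d^{q/2}).$$

Now hold $R$ fixed and let $t$ be complex, with $|t|\le R^{-7}$. Each factor in $\zeta_\ell^{(R)}$ is $O(R^{-6})$. A connected family has $s\ge(\ell-1)/R$ members, chosen in at most $\binom{\ell R}s\le(2eR^2)^s$ ways. It follows that

$$\sum_{\ell\ge2}|\zeta_\ell^{(R)}|(1+1/R)^\ell=O(R^{-3}).$$

By Rouché's theorem, $1-\sum_\ell\zeta_\ell^{(R)}z^\ell$ has exactly one zero $z_R(t)$ in $|z|<1+1/R$. This zero is analytic in $t$ and close to one.

The reciprocal of $1-\sum_\ell\zeta_\ell^{(R)}z^\ell$ generates the partition functions of linear words, with intervals of length at most $R$. Hence $\Pi(u_t)=-\ln z_R(t)$ for real $t$. The Taylor series of $-\ln z_R$ is $F^{(R)}$, because the defining equation determines each coefficient from the earlier ones.

Cauchy's estimate and (5.2) now give $\Pi(u_t)=\sum_{k\le q}a_kt^k+O(d^q)$. Take $q=2m+2$. ∎

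# Part III. Growth of the coefficients

## 7 Interactions between runs are small

### 7.1 Proof plan: cancel inside a long run, or force two masks to meet

Group the terms of Lemma 4.4(a) by $E=A\cup B$:

$$G_t(y)=\sum_Et^{|E|}\gamma_y(E),\qquad\gamma_y(E)=\sum_{A\subseteq E}(-1)^{|A|}\ln N(y\setminus A,y\setminus E).$$

If $E$ is noncritical, Lemma 4.3 makes $\ln N$ a sum over runs. Then $\gamma_y(E)=0$ unless $E$ lies in one run. Put $g_\ell(t)=G_t(0^\ell)$ and let $\ell_i$ be the run lengths of $y$. The remaining part of the potential is

$$G^\times_t(y):=G_t(y)-\sum_ig_{\ell_i}(t)=\sum_{y_I\ \rm nonconstant}\varphi_t(y_I)=\sum_{E\ \rm critical}t^{|E|}\gamma_y(E).$$

Using $|\gamma_y(E)|\le2^{|E|}|E|\ln n$ and the $2n$ pairs of Section 4.1 gives

$$|G_t^\times(y)|\le Kn|t|^2(1+n|t|)\,e^{2n|t|}\ln n\qquad(|y|=n).\tag{7.1}$$

At $n|t|\approx\ln n$, this bound exceeds the size of the main term. We need the following improvement.

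**Proposition 7.1 (Interactions between runs).** Fix $\beta>0$, and let $n$ be large. Suppose $y$ has length $n$ and its longest run has length $\ell$. Then

$$|G^\times_t(y)|\le(n-\ell)(\ln n)^{-\beta}\qquad\text{whenever }\ n|t|\le\ln n+20\ln\ln n.$$

Put $\kappa=\ln n$, $J=\lceil\kappa^2\rceil$ and $f=n-\ell$. We may assume $f\ge1$. By the maximum principle, we may also assume $|t|=r:=(\kappa+20\ln\kappa)/n$. Write $\varepsilon_n$ for any quantity that is $O(\kappa^{-\beta})$ for every $\beta$.

Place each position independently in $A$, in $B$, or in neither, with probabilities proportional to $r,r,1$. With $N=N(y\setminus A,y\setminus E)$ and $\omega=t/r$,

$$G^\times_t(y)=(1+2r)^n\,\mathbb E\big[\mathbf1_{\{E\ \rm critical\}}(-1)^{|A|}\omega^{|E|}\ln N\big].$$

Since $(1+2r)^nr^2\le\kappa^{O(1)}$, it suffices to bound such expectations by $fr^2\varepsilon_n$. The event $|E|>J$ has probability below every power of $1/n$, and we discard it. Thus $\ln N=O(\kappa^3)$.

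Given $(A,B)$, draw a uniform mask $B'$ for $(y\setminus A,y\setminus E)$. **The pair $(A,B')$ has the same law as $(A,B)$.** Both cases of the proof rely on this symmetry.

### 7.2 Words with a long run

Suppose that a longest run $\rho$ has length $\ell\ge n\kappa^{-0.1}$. Put

$$\Lambda=\mathbb E|B\cap\rho|\ge c\kappa^{0.9},\qquad S=\kappa^{0.6},\qquad s=|B'\cap\rho|-|B\cap\rho|=|B\setminus\rho|-|B'\setminus\rho|.$$

**Step 1: bound two rare events.** Call $(A,B)$ *doubly critical* if $E$ is critical and has at least two elements outside $\rho$. Then $E$ contains one of at most $4f$ specified pairs. Indeed, at most $2f$ pairs $\{i,i'\}$ have $i\notin\rho$. If $i\in\rho$, use instead $i'$ and a second outside element.

Let $\mathcal E_1=\{|s|>S\}$. On this event both $(A,B)$ and $(A,B')$ are critical, by Lemma 4.3. One of their two outside counts also differs from its mean, which is $O(\kappa)$, by more than $S/2$. Condition on a specified pair and use the binomial tail bound $e^{-c\kappa^{0.2}}$.

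- If $fr\ge1$, we sum over $2n=O(\kappa f)$ pairs.
- If $fr<1$, the deviating count exceeds $S/2$, so we sum over only $4f$ pairs.

In both cases, $\Pr(\mathcal E_1)=fr^2\varepsilon_n$.

Let $\mathcal E_2$ be the event that $E$ is critical and $B'\not\supseteq B\setminus\rho$. We claim that one of $(A,B)$ and $(A,B')$ is then doubly critical.

Suppose $(A,B)$ is not. Since $|E|<\ell$, the set $E\setminus\rho$ is a single one-symbol run adjacent to $\rho$, lying in $B\setminus B'$. The run counts of $B$ and $B'$ differ, so $A\cup B'$ is critical. If it also had only one outside element, that element would be a one-symbol run on the other side of $\rho$. The two outputs would then differ, because $0^m1\ne10^m$ for $m\ge1$. This proves the claim.

Conditioning on a specified pair once more gives, for each fixed $a$,

$$\Pr(\mathcal E_2)=O(fr^2),\qquad\Pr\big(\mathcal E_2\setminus\mathcal E_1,\ |B\cap\rho|\le\Lambda/2+a\big)=fr^2\varepsilon_n.\tag{7.2}$$

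**Step 2: subtract a term that cancels exactly.** Let $N'$ count the masks $B'$ with $|s|\le S$. Let $N''$ count those among them that contain $B\setminus\rho$. Write

$$\ln N=\ln(N/N')+\chi+\ln N'',\qquad\chi=\ln(N'/N'').$$

The number $N''$ depends only on $E$ and $A\cap\rho$. A critical set has an element outside $\rho$, and changing the label of that element reverses the sign $(-1)^{|A|}$. Thus $\ln N''$ contributes zero.

By (4.1), the term $\ln(N/N')$ contributes at most $O(\kappa^3)\Pr(\mathcal E_1)$. The same inequality gives, for critical $E$,

$$0\le\chi\le O(\kappa^3)\Pr(\mathcal E_1\cup\mathcal E_2\mid A,B).\tag{7.3}$$

**Step 3: use smoothness in the number of deletions.** Fix $E$ and $A\setminus\rho$. Then $\chi$ depends only on $j=|B\cap\rho|$. Put $m=\ell-|E\cap\rho|$.

A mask with shift $s$ chooses its deletions inside $\rho$ in $\binom{m+j}{j+s}$ ways. The number of its choices outside $\rho$ does not depend on $j$. After canceling $\binom{m+j}j$, we obtain, for $j\ge S$,

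$$\chi(j)=\ln\big(1+V(j)/U(j)\big).$$

Here $U\ne0$ and $V$ are nonnegative combinations of the rational functions $j!/(j+s)!$ with $|s|\le S$.

Let $j_0\ge\Lambda/2$, and let $w$ be complex with $|w|\le\Lambda/(100S)$. Replacing $j_0$ by $j_0+w$ multiplies each of these rational functions by a factor within $0.1$ of one. Hence $\chi$ is analytic on this disc, and $|\chi(j_0+w)|\le2\chi(j_0)$. By Cauchy's estimate, its $a$th difference at $j_0$ is at most $K_a(S/\Lambda)^a\chi(j_0)$.

Now reveal the labels of all but the first $a$ elements of $E\cap\rho$. Let $j_0$ count the revealed elements of $B\cap\rho$. Averaging $(-1)^{|A|}\chi$ over the $a$ remaining fair labels gives $\pm2^{-a}$ times that difference. The average of $\chi$ itself is at least $2^{-a}\chi(j_0)$.

If $j_0<\Lambda/2$, or if $|E\cap\rho|<a$, then $|B\cap\rho|\le\Lambda/2+a$, and we use absolute values. By (7.2) and (7.3), the total contribution of $\chi$ is at most

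$$K_a\kappa^{3-0.3a}fr^2+fr^2\varepsilon_n.$$

Since $a$ is arbitrary, the proposition holds in this case.

### 7.3 Words without a long run

Suppose that $\ell<n\kappa^{-0.1}$. Split $y=uvw$ into thirds.

**Step 1: isolate the intervals that cross $v$.** By (7.1), $G^\times_t$ is at most $n^{1/3+o(1)}$ on each of $uv$, $vw$ and $v$. It remains to bound

$$G_t(y)-G_t(uv)-G_t(vw)+G_t(v)=(1+2r)^n\,\mathbb E\Big[(-1)^{|A|}\omega^{|E|}\ln\frac{N_yN_v}{N_{uv}N_{vw}}\Big].$$

Each $N$ is the mask count for the indicated subword. The identity holds because a position outside that subword contributes $1-t+t=1$.

Given $A$ and the output, the fraction is $P/Q$, where $P$ is the joint law of $(B\cap u,B\cap w)$ and $Q$ is the product of its marginals. We have $P/Q\le N_y$. Apply (4.1) where $P\ge Q$, and $P\ln(Q/P)\le Q-P$ elsewhere. By Lemma 4.2(a), the expectation is at most $O(\kappa^3)\Pr(\mathcal N)$ in absolute value. Here $\mathcal N$ is the event that $B,B'$ meet at no cut in $v$.

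**Step 2: show that $A$ destroys periodicity.** Split $v$ into thirds $v_1,v_2,v_3$. Except with probability $\varepsilon_n$, the set $A\cap v_i$ avoids the first $J$ positions of $v_i$, has at most $J$ elements, and is noncritical in $v_i$.

If $v_i\setminus A$ then has a period at most $J$, it is one of $J(J+1)$ specified words. By Lemma 4.3, each such word fixes the number of elements of $A$ in every run. Divide the runs into $c\kappa^{0.1}$ groups of length at least $n\kappa^{-0.1}$. The counts in these groups are independent, and each takes a given value with probability at most $1/2$.

Thus $v_i\setminus A$ has a period at most $J$ with probability $\varepsilon_n$. Otherwise, by the theorem of Fine and Wilf (1965), it contains a window of length $2J+1$ that has no period at most $J$.

**Step 3: force a meeting.** On a window that avoids $B\cup B'$, the offset between the two masks is constant and at most $J$. A nonzero offset is a period of the window.

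Suppose all three aperiodic windows exist, and fix them as a function of $A$. On $\mathcal N$, one of the masks must meet two of them. This has probability $O(J^2r^2)$.

For the remaining sets $A$, the word $v\setminus A$ is constant with probability $O(r^3)$. If it is not constant, $\mathcal N$ forces $B$ to be critical in $y\setminus A$, which has conditional probability $O(nr^2)$. Altogether,

$$\Pr(\mathcal N)=O(J^2r^2+r^3)+nr^2\varepsilon_n=fr^2\varepsilon_n.$$

This completes the proof of Proposition 7.1. ∎

## 8 The contribution of one run

### 8.1 An integral formula

Let $\nu(du)=du/(u|\ln(1-u)|)$ on $(0,1)$, so that $\nu(du)\le du/u^2$. Frullani's integral gives

$$\ln\binom{i+j}j=\int\big(1-(1-u)^i\big)\big(1-(1-u)^j\big)\,\nu(du).$$

Taking the $m$th difference in $j$, with $i=\ell-m$, gives

$$g_\ell(t)=t\ell\ln\ell-\sum_{m\ge2}\binom\ell m(-t)^m\int\big(1-(1-u)^{\ell-m}\big)u^m\,\nu(du).$$

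Put $w_m=\int u^m\,\nu(du)\le1$ and $\Phi(\lambda)=\sum_{m\ge2}w_m\lambda^m/m!$. Then $|g_\ell(t)-t\ell\ln\ell|\le\Phi(\ell|t|)$. The ratio $\Phi(x)/x$ increases, so runs of total length at most $n$ and individual lengths at most $\ell'$ satisfy

$$\sum_i|g_{\ell_i}(t)-t\ell_i\ln\ell_i|\le(n/\ell')\,\Phi(\ell'|t|).\tag{8.1}$$

The beta integral gives $\binom\ell m\int(1-u)^{\ell-m}u^m\,\nu(du)\le\ell/(m(m-1))$. For $|\lambda|\le\ell$ we therefore have

$$g_\ell(-\lambda/\ell)=-\lambda\ln\ell-\sum_{m\ge2}w_m\frac{\lambda^m}{m!}\prod_{i<m}\Big(1-\frac i\ell\Big)_++O(|\lambda|^2/\ell).\tag{8.2}$$

From now on $k$ is large, $\kappa=\ln k$, and $K_0k\le n\le K_1k$ for fixed constants $K_0,K_1$. Put

$$\ell_*=\lceil k/\ln2\rceil,\qquad\alpha=\sum_{i\ge1}2^{-i-1}i\ln i,\qquad H(\lambda)=g_{\ell_*}(-\lambda/\ell_*)-\alpha(n-\ell_*)\lambda/\ell_*.$$

The product in (8.2) is $m^2$-Lipschitz in $1/\ell$. For $|\lambda|\le\kappa+\ln\kappa$ and $0.4k\le\ell\le n$, it follows that

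$$|g_\ell(-\lambda/\ell)-g_{\ell_*}(-\lambda/\ell_*)|\le\kappa^{O(1)}(1+|\ell-\ell_*|)/k.\tag{8.3}$$

On the same disc, $H=-\Phi+O(\kappa^{O(1)})$. Hence

$$H=-\Phi_0+O(k^{2/3}),\qquad\Phi_0(\lambda)=\int_{1/2}^1e^{\lambda u}\,\nu(du).\tag{8.4}$$

### 8.2 The two saddle points

**Lemma 8.1 (One coefficient escapes cancellation).** There is a radius $r=\kappa+O(\ln\ln\kappa)$ with the following properties. Put

$$H_*=\max_{|\lambda|=r}\operatorname{Re}H,\qquad b_j=[\lambda^j]e^H,\qquad\bar b_j=\frac{r^{-j}}{2\pi}\int_0^{2\pi}|e^{H(re^{i\theta})}|\,d\theta.$$

Then $\Phi(r)=O(k/\kappa)$, $0\le H_*=O(k/\kappa)$, and $\bar b_j\ge r^{-j}e^{H_*}/k$. Moreover, $|b_j|\ge\bar b_j/2$ for some $j\in[k,k+2\kappa]$.

*Proof.* **Step 1: locate the saddle.** For large real $x$,

$$\frac{ce^x}{x\ln x}\le\Phi_0(x)\le\frac{Ke^x}x,\qquad\int_{1/2}^1(1-u)^2e^{xu}\,\nu(du)=O\Big(\frac{\ln x}{x^2}\Big)\Phi_0(x).\tag{8.5}$$

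Define $r_0$ by $r_0\Phi_0(r_0)=k$, and put $T=k/r_0$. Then $r_0=\kappa+O(\ln\ln\kappa)$. By (8.4) and (8.5),

$$T^{-1}\big(H(r_0+z)-k\ln(1+z/r_0)\big)\longrightarrow-e^z-z$$

locally uniformly, and hence with all derivatives. By Hurwitz's theorem, $H(\lambda)-k\ln\lambda$ has a critical point $\lambda_*=r_0+i\pi+o(1)$. Take $r=|\lambda_*|=r_0+o(1)$.

Parametrize the upper half circle by $\lambda=re^{iv/r}$, and let $\Psi(v)=H(\lambda)-k\ln\lambda$. The point $\lambda_*$ corresponds to $v_*=\pi+o(1)$. On $[0,2\pi]$, up to an additive constant, $\Psi/T$ tends to $-e^{iv}-iv$ with its derivatives. Thus $\Psi''(v_*)\sim-T$, and

$$\operatorname{Re}\Psi(v)\le\operatorname{Re}\Psi(v_*)-cT(v-v_*)^2\qquad(0\le v\le2\pi).$$

**Step 2: bound the rest of the circle.** Let $x_1+i\pi$ be the point of the circle near $\lambda_*$ with imaginary part $\pi$. By (8.4) and (8.5), $\operatorname{Re}H(x_1+i\pi)=(1-o(1/r))\Phi_0(x_1)$.

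For $v\ge2\pi$ we have $\operatorname{Re}\lambda\le x_1-c/r$, so $|\Phi_0(\lambda)|\le(1-c/r)\Phi_0(x_1)$. Since $T/r\gg k^{2/3}$, this part of the circle satisfies $\operatorname{Re}H\le\operatorname{Re}H(\lambda_*)-cT/r$. In particular, $H_*=\operatorname{Re}H(\lambda_*)\sim T$.

**Step 3: choose the phase.** The polynomial $H$ has real coefficients, so the lower half circle gives the conjugate integral. Laplace's method yields, uniformly for $k\le j\le k+2\kappa$,

$$\bar b_j\asymp\frac{r^{-j}e^{H_*}}{r\sqrt T},\qquad b_j=\bar b_j\Big(\cos\big(\operatorname{Im}\Psi(v_*)-(j-k)v_*/r\big)+o(1)\Big).$$

As $j$ runs through this range, the angle moves through $2\pi-o(1)$ in steps of size $o(1)$. ∎

## 9 Summing over all words

### 9.1 One long run dominates

**Proposition 9.1 (Coefficients of the cyclic sum).** Let $K_0$ be sufficiently large and let $K_1$ be fixed. Uniformly for $K_0k\le n\le K_1k$,

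$$|[t^j]\Xi_n|\le c_*^kM_ke^{o(k)}\qquad\text{for all }j\in[k,k+2\kappa].$$

The reverse inequality holds for at least one $j$ in this range.

*Proof.* Take $r$ from Lemma 8.1, and put $J=\lceil\kappa^2\rceil$. Our benchmark is

$$\mathcal M_j=2^{-\ell_*}(\ell_*/r)^je^{H_*}=c_*^kM_ke^{o(k)}.$$

Call a contribution *negligible* if it is $O(\mathcal M_je^{-\kappa^2})$. For $\ell\le n$, concavity of the logarithm gives

$$2^{-\ell}\ell^j\le K\,2^{-\ell_*}\ell_*^je^{-c(\ell-\ell_*)^2/k}.\tag{9.1}$$

For a cyclic word, let $\ell$ be the length of its longest run. Let $L$ be the length of its longest $J$-flexible arc, or $\lceil k/2\rceil$ if that is larger. By Lemma 4.1, each value $L>\lceil k/2\rceil$ has probability at most $2^{-L}e^{O(\kappa^3)}$. By (5.1), the words with $L>n/2$ are negligible once $K_0$ is large. We assume $L\le n/2$.

**Step 1: reduce to linear blocks.** Let $|t|=O(\kappa/k)$. Apply Lemma 4.4(c) at radius $2|t|$. All terms of order above $J$ then have total size $2^{-J}k^{O(1)}=O(1/k)$. By Lemma 4.4(b), arcs longer than $L$ contribute only such terms.

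Cut the cycle into pieces $P_i$, and let $Q_i$ be the $L$ positions following $P_i$. The sum of $\varphi_t$ over nonconstant arcs equals

$$\sum_i\big[G^\times_t(P_iQ_i)-G^\times_t(Q_i)\big]+O(1/k).\tag{9.2}$$

Use $O(\kappa)$ pieces of length at most $k/\kappa$. Proposition 7.1 shows that (9.2) is $O(k/\kappa)$ whenever $L|t|\le\kappa+10\ln\kappa$.

**Step 2: discard words whose longest run is too short.** Suppose $\ell\le L(1-7\ln\kappa/\kappa)$. Use the circle $|t|=(\kappa+2\ln\kappa)/L$. By (8.1) and Step 1, $\hat G_t=O(k/\kappa)$ there. Cauchy's estimate bounds the coefficient of $e^{\hat G_t}$ by

$$(L/r)^j\exp(-ck\ln\kappa/\kappa).$$

By (9.1), these words are negligible. For $L=\lceil k/2\rceil$ we use $1/2<c_*$ in place of the probability bound.

**Step 3: estimate the remaining words.** Now $\ell\ge0.4k$. Fix a longest run $\rho$, and let $y^\circ$ be the rest of the cycle. Let $f$ be the length of the longest $J$-flexible subword of $y^\circ$, or $\lceil\kappa^4\rceil$ if that is larger. Put $\Sigma=\sum\ell_i\ln\ell_i$, summed over the runs of $y^\circ$. For $t=-\lambda/\ell$ and $|\lambda|=r$, we claim that

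$$\hat G_t=g_\ell(t)+t\Sigma+\begin{cases}O(k/\kappa),&f>k\ln\kappa/\kappa,\\ O(f\kappa^{-5}),&f\le k\ln\kappa/\kappa.\end{cases}\tag{9.3}$$

The first line follows from Step 1 and from (8.1) with $\ell'=\ell$.

For the second line, extend $\rho$ by $f+1$ positions on each side. By Lemma 4.1, this block contains every $J$-flexible arc that meets $\rho$. Up to $O(1/k)$, the sum over nonconstant arcs is therefore $G^\times_t$ of the block, plus $G^\times_t(y^\circ)$, minus $G^\times_t$ of the two added parts.

Proposition 7.1 bounds the block term by $O(f\kappa^{-6})$. For the other terms, note that $e^{f|t|}\le\kappa^{O(1)}$. Decompose $y^\circ$ as in (9.2), with pieces and overlaps of length $f$, and apply (7.1). These terms total at most $\kappa^{O(1)}/k$. Finally, (8.1) with $\ell'=f$ bounds the error from the other runs by $f\kappa^{O(1)}/k$. This proves (9.3).

**Step 4: discard irregular words.** Call one of the remaining words *regular* if

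$$f=\lceil\kappa^4\rceil,\qquad|\ell-\ell_*|\le k^{2/3},\qquad|\Sigma-\alpha(n-\ell)|\le k^{2/3}.$$

A specified arc of length $\ell$ is a run with probability $2^{-\ell-1}$. Given this event, $y^\circ$ is uniform apart from its two end bits. Each value $f>\lceil\kappa^4\rceil$ then has probability at most $2^{-f}e^{O(\kappa^3)}$.

If $f=\lceil\kappa^4\rceil$, then $\Sigma$ equals the sum, over positions, of $\ln\min\{\text{run length},f\}$. That sum has mean $\alpha(n-\ell)+O(\kappa^5)$, and one bit changes it by $O(\kappa^5)$. By the bounded-differences inequality (McDiarmid, 1989), it violates the third condition with probability at most $e^{-k^{1/4}}$.

By (8.3) and (9.3), every remaining word satisfies

$$\operatorname{Re}\hat G_{-\lambda/\ell}\le H_*+O(\kappa^2)+\kappa^{O(1)}|\ell-\ell_*|/k+O(f/\ln\kappa).$$

Apply Cauchy's estimate and sum over $\ell$ and $f$, using (9.1). Failure of any one of the three conditions makes the contribution negligible.

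**Step 5: add the regular words.** For these words, (8.3) and (9.3) give $\hat G_{-\lambda/\ell}=H(\lambda)+o(1)$ uniformly on $|\lambda|=r$. Their total contribution to $[t^j]\Xi_n$ is therefore

$$(-1)^j\,\mathbb E[\ell^j\mathbf1_{\rm regular}]\,\big(b_j+o(\bar b_j)\big).$$

The expectation lies between $c\,2^{-\ell_*}\ell_*^j$ and $k^{O(1)}2^{-\ell_*}\ell_*^j$. For the lower bound, place a run of length $\ell_*$ on a fixed arc; the word is then regular with probability $1-o(1)$. Lemma 8.1 completes the proof. ∎

### 9.2 From the cyclic sum to capacity

*Proof of (2.3).* Increase $K_0$, and take it to be an integer. By Lemma 5.2, Proposition 9.1 then holds with $e^{nF}$ in place of $\Xi_n$. Take $n=K_0k$.

**Lower bound.** Suppose $|a_i|\le Kc_1^iM_i$ for all $i$, with $c_1<c_*$. Choose $c_2\in(c_1,c_*)$ and put $\tau=1/(c_2\mu(j))$. Then $\sum_{i\le j}|a_i|\tau^i=O(\tau)$ and $n\tau=O(\kappa)$. Hence $|[t^j]e^{nF}|\le c_2^jM_jk^{O(1)}$ for every $j\in[k,k+2\kappa]$. This contradicts Proposition 9.1.

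**Upper bound.** Fix $c_2>c_*$ and put $\tau=1/(c_2\mu(k))$. For a small fixed $\epsilon>0$, let $F_0=\sum_{i\le\epsilon k}a_it^i$. By (5.2), $nF_0=O(\kappa)$ on $|t|\le2\tau$. The terms of $e^{nF_0}$ above order $\epsilon k$ are therefore exponentially small on $|t|\le\tau$.

The terms of $e^{nF}$ of orders $i\in(\epsilon k,k]$ are also exponentially small there, by Proposition 9.1 with $i$ in place of $k$. Below these orders the two series agree.

The Taylor polynomial of $e^{nF}$ of degree $k$ thus equals $(1+o(1))e^{nF_0}$ on $|t|\le\tau$. Its logarithm is analytic and $O(\kappa)$ on that disc, with $k$th coefficient $na_k$. Hence $n|a_k|\tau^k=O(\kappa)$. Let $c_2\downarrow c_*$. ∎

# Part IV. Nonexistence and its consequences

## 10 From coefficient growth to the absence of formulas

### 10.1 Differential equations cannot produce this growth

**Lemma 10.1 (The growth $M_k$ is differentially transcendental).** Suppose $F=\sum a_kt^k$ satisfies $0<c_0:=\limsup(|a_k|/M_k)^{1/k}<\infty$. Then $F$ satisfies no algebraic differential equation.

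*Proof.* Put $v_k=|a_k|/(c_0^kM_k)$, so that $\limsup v_k^{1/k}=1$. Let $\theta=t\,d/dt$. Suppose $P(t,F,\dots,\theta^mF)=0$, where $P$ is a nonzero polynomial of least total degree and its last variable occurs. By minimality, the partial derivative of $P$ in that variable does not vanish at $F$. Let $s$ be its order in $t$.

**Step 1: obtain a recurrence.** Put $N=2s+2$ and $u=\sum_{k\ge N}a_kt^k$. Expand $P$ around the polynomial $F-u$. For large $k$, this gives

$$\sum_jp_j(k-j)\,a_{k-j}+[t^k]\,Q(t,u,\dots,\theta^mu)=0.$$

The finitely many polynomials $p_j$ have degree at most $m$, and $\deg p_s=m$. Each monomial of $Q$ contains at least two factors of the form $\theta^iu$.

**Step 2: find the unique leading term.** We have $M_{k-j}\asymp M_k(\ln k/k)^j$. The $j$th linear term therefore has size

$$c_0^kM_k\,k^{\deg p_j-j}(\ln k)^j\,v_{k-j}.$$

Among the indices maximizing $\deg p_j-j$, let $j_*$ be the largest. Its multiplier dominates all the others, and its power of $k$ is at least $m-s$.

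**Step 3: bound the nonlinear terms.** Consider a product $a_{k_1}\cdots a_{k_q}$ with $k_1$ the largest index. Put $D=k_2+\dots+k_q$. For $i\ge2$ we have $k_i\ge N$ and $\mu(k_i)/\mu(k)\le(k_i/k)^{1/2}\le2^{-1/2}$. Hence

$$\prod_iM_{k_i}\le KM_k\,k^{-N/2}D^{N/2}2^{-D/2}.$$

The derivatives contribute at most $k^mD^{O(1)}$, and the factors $v_{k_i}$ with $i\ge2$ grow subexponentially in $D$. The nonlinear part is thus at most

$$Kc_0^kM_k\,k^{m-s-1}\sum_{0\le i\le k}2^{-i/4}v_{k-i}.$$

**Step 4: derive a contradiction.** Divide by the leading multiplier and shift the index. For large $k$,

$$v_k\le o(1)\sum_{-j_*\le i\le k}2^{-i/4}v_{k-i}.$$

Put $x=2^{1/8}$ and $W_n=\max_kv_kx^{n-|k-n|}$, which is finite. The weights at $k$ and $k-i$ differ by a factor of at most $x^{|i|}$. For all $k$ beyond some fixed $k_0$, the last inequality therefore gives $v_kx^{n-|k-n|}\le W_n/2$.

The maximum is consequently attained at some $k\le k_0$, so $W_n$ is bounded in $n$. Then $v_n=O(x^{-n})$, contradicting $\limsup v_n^{1/n}=1$. ∎

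This completes the proof of Theorem 2.2.

### 10.2 Proof of Theorem 2.1

Given a candidate $\psi$, put $f(t)=(\psi(d)+h(d))/(1-d)-\ln2$, where $d=t/(1+t)$. Let $F_m$ be the $m$th partial sum of $F$.

**Finite formulas.** We use two published facts about a function definable in $\mathbb R_{\rm an,exp}$.

- It is monotone near $0^+$, by o-minimality (van den Dries and Miller, 1994).
- If it has an asymptotic power series at $0^+$, then that series converges (van den Dries, Macintyre and Marker, 1997, Section 5; see also Rolin, Servi and Speissegger, 2024, Section 5).

The function $f$ is definable, and $F$ diverges by (2.3). Hence there is $m$ for which $|f-F_m|/t^{m+1}$ is unbounded near zero. This ratio is also definable, so it tends to infinity. By (2.2), $|C(d)-\psi(d)|/d^{m+1}\to\infty$. This proves part 1.

**Moderate differential formulas.** Suppose $C-\psi=O(d^N)$ for every $N$. Then $f$ has the asymptotic series $F$.

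The expansion can be differentiated. Apply to $g=f-F_m$ the interpolation inequality

$$\sup|g^{(i)}|\le K_i\big(\tau^{-i}\sup|g|+\tau\sup|g^{(i+1)}|\big)$$

on an interval of length $\tau=t^{\sqrt m}$ ending at $t$. The last supremum is bounded by a power of $1/t$ whose exponent does not depend on $m$. Since $m$ is arbitrary, $f^{(i)}$ has the asymptotic series $F^{(i)}$.

Now substitute

$$\psi=\frac{f+\ln2+t\ln t}{1+t}-\ln(1+t)$$

into the differential equation. This is an invertible affine change of the unknown and its derivatives. After clearing denominators, it gives a relation

$$\sum_j(\ln t)^jP_j\big(t,\ln(1+t),f,f',\dots\big)=0$$

in which some polynomial $P_j$ is nonzero. Expansions in powers of $t$ and $\ln t$ are unique, so each $P_j$ vanishes when $f$ is replaced by $F$.

The series $t$ and $\ln(1+t)$ are algebraically independent. Thus $F$ is differentially algebraic over $\mathbb R(t,\ln(1+t))$. This field has finite transcendence degree and is closed under differentiation, so $F$ is differentially algebraic over $\mathbb R$. Lemma 10.1 gives a contradiction. ∎

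## 11 Consequences and limitations

### 11.1 Finite certificates cannot be exact near zero

Fix the window lengths in the shared-tail or posterior converse of Papailiopoulos (2026), and optimize all tables and potentials separately at each $d$. The result is a finite formula. The same is true of the finite-state lower bound with a fixed number of states and fixed truncation lengths, and of each finite-block capacity.

By Theorem 2.1, each of these differs from $C(d)$ by at least a fixed power of $d$ throughout some interval $(0,\delta)$. Taking the best of finitely many such bounds does not change the conclusion. To be exact, a family of certificates must grow without limit.

### 11.2 What remains open

The theorem concerns intervals that reach $d=0$. It does not exclude a formula valid only on an interval away from zero, and it does not decide whether $C$ is analytic inside $(0,1)$.

Infinite sums and limits in $d$ are not excluded in general, and Dobrushin's formula is of that kind. Infinite sums that merely define constants are covered, since arbitrary real constants are allowed. The statement about differential equations requires the growth condition on derivatives; the differential transcendence of $F$ itself is unconditional.

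The proof gives no new numerical value of capacity. Whether $C(d)$ can be approximated within $\varepsilon$ in time polynomial in $1/\varepsilon$, for every $d$, is not settled here.
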